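\documentclass{scrarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=teal]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Definition*}{Definition}
\newtheorem{Reduction}[Theorem]{Reduction}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}

\newcommand{\KI}{K_{\infty}}
\newcommand{\CI}{\mathbb{C}_{\infty}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
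\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\numberwithin{equation}{section}

\title{Existential Closedness for the Drinfeld Modular Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The existential closedness problem asks which systems of polynomial equations in $z_1,\dots,z_n$ and $j(z_1),\dots,j(z_n)$ can be solved. We study it for the Drinfeld modular function. We show that the criterion suggested by the complex case, broadness and freeness, is insufficient in every characteristic. We then prove that, in odd characteristic, inseparability is the only cause of this failure: every broad, free and separable variety meets the graph of $j$ in a Zariski dense set.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}
Functional transcendence for the Drinfeld modular function has lately caught up with its complex model. Binyamini, Novikov and Saettone proved an Ax--Lindemann theorem \cite{bns1} and then, in odd characteristic, an Ax--Schanuel theorem \cite{bns2}. These results limit the size of the intersection of an algebraic variety with the graph of $j$. They leave open whether the intersection contains any point.

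Over the complex numbers, this is the \emph{existential closedness} problem, raised by Zilber \cite{zilber} for the exponential function. Let $V$ be an irreducible subvariety of $\bA^{2n}$, with coordinates $z_1,\dots,z_n,w_1,\dots,w_n$. One considers two conditions.
\begin{enumerate}[label=(\Roman*)]
\item $V$ is \emph{broad}: for each $I\subset\{1,\dots,n\}$, its projection to the coordinates $(z_l,w_l)_{l\in I}$ has dimension at least $|I|$.
\item $V$ is \emph{free}: no coordinate is constant on $V$, no two $z_l$ are related by a rational M\"obius transformation, and no two $w_l$ by a modular equation.
\end{enumerate}
The conjecture of Aslanyan--Kirby \cite{ak} predicts that such a variety contains a point with $w_l=j(z_l)$ for all $l$. Eterovi\'c--Herrero \cite{eh} treated varieties which dominate the space of the $z_l$, by looking for solutions close to the real line. Gallinaro \cite{gallinaro} treated products of a M\"obius variety with a variety in the $w_l$. The general complex case is the subject of a recent preprint of Aslanyan \cite{aslanyan}, where the lower half-plane is admitted as well.

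This article takes up the same problem over function fields, where we know of no earlier treatment.

\subsection*{The Drinfeld modular function}
Let $\bF_q$ be a finite field of characteristic $p$. Put $A=\bF_q[T]$, $K=\bF_q(T)$ and $\KI=\bF_q(\!(1/T)\!)$, and let $\CI$ be a completed algebraic closure of $\KI$. We call the elements of $\KI$ \emph{real}. The Drinfeld upper half-plane is $\Omega=\CI\setminus\KI$, and $j:\Omega\to\CI$ sends $z$ to the invariant of the rank two Drinfeld module with lattice $Az+A$. Conditions (I) and (II) make sense over $\CI$, the rational M\"obius transformations being those of $\PGL_2(K)$. We write
\[
\mathcal{G}_n:=\{(z_1,\dots,z_n,j(z_1),\dots,j(z_n))\mid z_1,\dots,z_n\in\Omega\}.
\]
The literal analogue of the conjecture is false.

\begin{TheoremA}
For every $q$, there is a broad and free surface $V\subset\bA^4$ over $\CI$ with $V\cap\mathcal{G}_2=\emptyset$.
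\end{TheoremA}

The surface encodes an equation $j(z_1)=R(z_1)$, with $R$ a rational function, all of whose solutions lie in $\KI^{1/p}$. Its second equation $z_2=z_1^p$ then forces $z_2$ to be real.

\subsection*{Separable varieties}
We therefore add a condition which is automatic in characteristic zero.

\begin{Definition*}[Separability]
An irreducible subvariety $V\subset\bA^{2n}$ is \emph{separable} if every coordinate projection $V\to\bA^{\dim V}$ which is generically finite is generically \'etale.
\end{Definition*}

Our main result is that nothing more is required.

\begin{TheoremB}
Assume that $q$ is odd. Let $V\subset\bA^{2n}$ be a broad, free and separable variety over $\CI$. Then $V\cap\mathcal{G}_n$ is Zariski dense in $V$.
\end{TheoremB}

Three remarks delimit this statement.
\begin{enumerate}[label=$-$]
\item There is no restriction on $n$, on the field of definition of $V$, or on the dimension of its projection to the $z_l$.
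\item The intersections we construct are transverse, and only part of the freeness hypothesis is used (Theorem \ref{thm:main}).
\item We do not prove Theorem B for even $q$. Nor do we classify the inseparable varieties for which its conclusion holds.
\end{enumerate}

A generically finite coordinate projection has degree at most $\deg V$. Varieties of small degree are therefore separable.

\begin{Corollary}
If $q$ is odd, every broad and free variety $V\subset\bA^{2n}$ of degree less than $p$ meets $\mathcal{G}_n$ in a Zariski dense set.
\end{Corollary}

\begin{Example}
The quadric $z_2=z_1^2$, $z_3=w_1$, $w_3=w_2+z_1$ is broad and free. Hence, for $q$ odd, the equation $j(j(z))=j(z^2)+z$ has infinitely many solutions with $z$, $z^2$ and $j(z)$ in $\Omega$.
\end{Example}

\subsection*{Methods}
As in \cite{eh}, we look for solutions at which one coordinate $z_i$ is nearly real. Other coordinates may then be forced to be nearly real too, and their $j$-values must be controlled simultaneously. This is a question of homogeneous dynamics, as it is for the M\"obius varieties of \cite{gallinaro}.

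We need to know the joinings of the unipotent flow on several copies of $\SL_2(A)\backslash\SL_2(\KI)$. Joinings of two factors in positive characteristic were studied by Einsiedler--Mohammadi \cite{em}, and products of several factors over local fields of characteristic zero by Shah \cite{shah}. Section \ref{sec:boundary} proves the case we need. The arguments there are adapted from Ratner \cite{ratner1,ratner2} and from the linearization method of Dani--Margulis \cite{dm}.

Unlike in the complex case, the real M\"obius group is far from transitive on $\Omega$. Approaching the boundary therefore does not allow us to prescribe the $j$-values freely. It only yields the curves $\tau\mapsto(j(h_k\tau))_k$ with $h_k$ real. Those with $h_k$ rational are algebraic, and restricting to them produces a system with fewer unknowns, to which induction applies. The Ax--Schanuel theorem of \cite{bns2} keeps the specializations along the way in general position. Separability ensures that the coordinates which become constant can be kept away from $\KI$.

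\section{The Drinfeld modular function}\label{sec:j}
This section collects the properties of $j$ used below, and proves two lemmas on the curves just mentioned. We put $\pi=1/T$, with $|\pi|=q^{-1}$. Except in Subsections \ref{subsec:rec} and \ref{subsec:A}, $q$ is odd.

\subsection{Recollections}\label{subsec:rec}
We use the following standard facts \cite{gekeler1,gekeler2}.
\begin{enumerate}[label=(J\arabic*)]
\item\label{J1} The function $j$ is rigid analytic and induces a bijection $\GL_2(A)\backslash\Omega\to\CI$. Its zeros form the orbit of $\bF_{q^2}\setminus\bF_q$, and $j'$ vanishes nowhere else.
\item\label{J2} If $F$ is a finite extension of $\KI$, the Taylor coefficients of $j$ at a point of $F\cap\Omega$ lie in $F$. (This is visible on Eisenstein series.)
\item\label{J3} For $h_1,\dots,h_m\in\GL_2(K)$, the $j(h_k\tau)$ are regular functions on a common affine modular curve, with poles at all cusps. They thus map $\Omega$ onto a closed irreducible curve in $\bA^m$. If $h=\mat{\alpha}{\beta}{0}{\delta}\in\GL_2(K)$, the order of the pole of $j(h\tau)$ at the cusp $\infty$ is $|\alpha/\delta|$ times that of $j(\tau)$.
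\end{enumerate}
A solution of $r$ analytic equations on an $r$-dimensional manifold is \emph{non-degenerate} if the Jacobian is invertible there. By Hensel's lemma, a uniformly small perturbation of the equations has a non-degenerate solution nearby.

\subsection{Functional transcendence}
Two functions $f$ and $f_0$ are \emph{related} if $f=\gamma f_0$ for some $\gamma\in\PGL_2(K)$. Let $E$, $g$, $h$ be the usual generators of the ring of Drinfeld quasi-modular forms. Then $j=-g^{q+1}/h^{q-1}$, and $j'$ is a non-zero constant multiple of $jh/g$. Let $\mathcal{L}$ be the image of $\Omega^m$ under $(z_k)_k\mapsto(z_k,E(z_k),g(z_k),h(z_k))_k$.

\begin{Theorem}[{\cite[Theorem A]{bns2}}]
Let $\mathcal{V}$ be an irreducible analytic subvariety of $\mathcal{L}$ whose Zariski closure has dimension less than $\dim\mathcal{V}+3m$. Then, on $\mathcal{V}$, one of the $j(z_k)$ is constant or two of them satisfy a modular equation.
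\end{Theorem}

\begin{Corollary}\label{cor:AS}
Let $f_1,\dots,f_m$ be non-constant, pairwise unrelated analytic maps from a disc with coordinate $t$ to $\Omega$. Suppose that they are algebraic over $\CI(t,j(f_1),\dots,j(f_m))$. Then the $2m+1$ functions $t$, $j(f_k)$, $j'(f_k)$ are algebraically independent over $\CI$.
\end{Corollary}
\begin{proof}
A modular equation between $j(f_k)$ and $j(f_l)$ would give $f_k(t)\in\PGL_2(K)f_l(t)$ for every $t$. As $\PGL_2(K)$ is countable, $f_k$ and $f_l$ would be related. Let $V_0$ be the Zariski closure of the arc in $\mathcal{L}$ defined by the $f_k$. The theorem, applied to a component of $V_0\cap\mathcal{L}$ containing this arc, gives $\dim V_0\geq3m+1$. Now the $f_k$, $g(f_k)$ and $h(f_k)$ are algebraic over the field generated by our $2m+1$ functions, and the $E(f_k)$ add at most $m$ to its transcendence degree.
\end{proof}

\subsection{Modular curves in general position}
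Let $R$ be a non-empty finite set. For $a\in(\KI^\times)^R$ and $b\in\KI^R$, we set
\[
J_{a,b}:\Omega\longrightarrow\bA^R,\qquad \tau\longmapsto\bigl(j(a_k\tau+b_k)\bigr)_{k\in R}.
\]
We say that $(a,b)$ is \emph{$D$-general} if no non-zero polynomial of degree at most $D$ vanishes identically on $(J_{a,b},J'_{a,b})$.

\begin{Lemma}\label{lem:general}
For fixed $a$ and $D$, the set of $b$ such that $(a,b)$ is $D$-general is open and dense in $\KI^R$.
\end{Lemma}
\begin{proof}
Linear independence of finitely many functions is witnessed by a determinant of their values, so the set is open. Outside countably many hyperplanes, the functions $a_k\tau+b_k$ are pairwise unrelated, and Corollary \ref{cor:AS} applies.
\end{proof}

\begin{Lemma}\label{lem:zero}
Let $P$ be an irreducible polynomial on $\bA^R$ and $Q$ a polynomial not divisible by $P$. There exist $a\in(K^\times)^R$, with prescribed classes in $\KI^\times/\KI^{\times2}$, and a non-empty open set of $b\in\KI^R$, such that $P\circ J_{a,b}$ has an isolated zero at which $Q\circ J_{a,b}$ does not vanish.
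\end{Lemma}
\begin{proof}
Take for the $a_k$ irreducible elements of $A$ in the prescribed classes, of rapidly increasing degrees. At any cusp, \ref{J3} shows that $j(a_k\tau)$ has a pole of order $|a_k|^{\pm1}$ times that of $j(\tau)$. Distinct monomials of $P$ therefore have poles of distinct orders. Thus the modular function $P\circ J_{a,0}$ has a pole at every cusp, and so has an isolated zero $\tau_0\in\Omega$.

By Weierstrass preparation, for small $b\in\CI^R$ the zeros of $P\circ J_{a,b}$ near $\tau_0$ are the roots of a monic polynomial depending analytically on $b$. The elementary symmetric functions of the values of $Q\circ J_{a,b}$ at these roots are analytic in $b$. They are not all identically zero, because $b\mapsto J_{a,b}(\tau_0)$ is open and $\{P=0,\,Q\neq0\}$ is dense in $\{P=0\}$. One of them is thus non-zero on a non-empty open set of real $b$.
\end{proof}

\section{Approaching the boundary}\label{sec:boundary}
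The goal of this section is to describe the joint behaviour of several functions $j(f_k(t))$ near a point at which all the $f_k$ are real.

\begin{Theorem}\label{thm:zoom}
Let $\xi\in\KI$. Let $f_1,\dots,f_m$ be pairwise unrelated analytic functions near $\xi$, real at real points, with $f_k'(\xi)\neq0$. Let $h_k\in\GL_2(\KI)$ satisfy $\det h_k\in f_k'(\xi)\KI^{\times2}$. Then there are sequences $\xi_s\to\xi$ in $\KI$, $\varepsilon_s\to0$ in $\KI^\times$, and $\gamma_{k,s}\in\SL_2(A)$, such that
\[
\gamma_{k,s}\,f_k(\xi_s+\varepsilon_s\tau)\longrightarrow h_k\tau\qquad(1\leq k\leq m)
\]
uniformly on every closed disc contained in $\Omega$.
\end{Theorem}

Let $H=\PGL_2(\KI)$, $G=\PSL_2(\KI)$ and $\Gamma=\PSL_2(A)$. The subgroup $G$ is open and normal in $H$, and $\Gamma$ is a lattice in it. The space $X=\Gamma\backslash H$ is the union of four $G$-orbits, distinguished by the class of the determinant. Each carries a Haar probability measure, for which $G$ is mixing \cite{hm}. We write
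\[
u(s)=\mat1s01,\qquad u^-(r)=\mat10r1,\qquad d=\mat{\pi^2}001,\qquad U=u(\KI).
\]
Groups act on the right, and diagonally on products. For $g\in H$, we put
\[
\omega(g):=\|g-\tfrac12\operatorname{tr}g\|\cdot|\det g|^{-1/2},
\]
where $\|\cdot\|$ is the maximum norm. The sets $\{\omega\leq\delta\}$ form a basis of neighbourhoods of $1$.

\subsection{A covering lemma}
Say that a function on a ball $B\subset\KI$ has \emph{degree at most $D$} if its absolute value is that of a polynomial of degree at most $D$ over $\CI$. For such a function $\varphi\neq0$, a ball $B'\subset B$ and $0<\eta<1$, we have
\begin{equation}\label{eq:good}
\operatorname{vol}\{x\in B'\mid|\varphi(x)|\leq\eta\sup\nolimits_{B'}|\varphi|\}\leq D\eta^{1/D}\operatorname{vol}B'.
\end{equation}
Indeed, at a point of this set, one of the linear factors is at most $\eta^{1/D}$ times its own supremum.

\begin{Lemma}\label{lem:cover}
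Let $C\subset X$ be compact and let $\Gamma^\sharp\subset\PGL_2(K)$ be a double coset of $\Gamma$. There is $0<\delta_0<1$ with the following property. Let $g_1,g_2:B\to\GL_2(\KI)$ be continuous, with determinants of constant absolute value. Assume that, for every $\gamma\in\Gamma^\sharp$, the entries of the trace-free part of $g_1^{-1}\gamma g_2$ have degree at most $D$. Put $\omega_\gamma=\omega(g_1^{-1}\gamma g_2)$. Then either $\omega_\gamma\leq\delta_0$ on all of $B$ for some $\gamma$, or for each $\delta<\delta_0$ the set
\[
E=\{x\in B\mid\Gamma g_1(x)\in C\text{ and }\omega_\gamma(x)\leq\delta\text{ for some }\gamma\in\Gamma^\sharp\}
\]
has volume at most $qD(\delta/\delta_0)^{1/D}\operatorname{vol}B$.
\end{Lemma}
\begin{proof}
The set $\Gamma^\sharp(\Gamma^\sharp)^{-1}$ is discrete and normalized by $\Gamma$. We can thus choose $\delta_0$ such that, when $\Gamma g_1(x)\in C$, at most one $\gamma$ has $\omega_\gamma(x)\leq\delta_0$. For $x\in E$, call it $\gamma_x$, and let $B_x\subset B$ be the largest ball around $x$ on which $\omega_{\gamma_x}\leq\delta_0$. If $x'\in E\cap B_x$, then $\gamma_{x'}=\gamma_x$ and $B_{x'}=B_x$. Hence distinct balls $B_x$ are disjoint.

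If no $B_x$ equals $B$, then $\omega_{\gamma_x}$ exceeds $\delta_0$ somewhere on the next larger ball. By \eqref{eq:good}, $\operatorname{vol}(E\cap B_x)\leq qD(\delta/\delta_0)^{1/D}\operatorname{vol}B_x$, and it remains to sum.
\end{proof}

\subsection{Joinings}
Let $X_1,\dots,X_m$ be $G$-orbits in $X$. A \emph{joining} is a $U$-invariant probability measure on $\prod X_k$ whose marginals are the Haar measures. By mixing, any product of Haar measures is $U$-ergodic. So if a marginal of a joining is such a product, the same holds for almost all its ergodic components.

For a measure-preserving action of $U$ on a probability space, the averages over the compact subgroups $\{|s|\leq q^n\}$, $n\geq0$, form a reversed martingale. This provides the pointwise ergodic theorem and a maximal inequality. Given a set $E$, let $E^*$ be the set of $y\in E$ such that $yu(s)\in E$ for at least nine tenths of the $s$ in each of these subgroups. If $E$ has measure at least $1-\epsilon$, then $E^*$ has measure at least $1-11\epsilon$.

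\begin{Lemma}\label{lem:mixing}
Let $\nu$ be a joining and $I$ a set of indices on which its marginal is the product measure. If $\nu$ is invariant under an unbounded subgroup of $U^I$, then some coordinate $k\in I$ is independent of the tuple of all the other coordinates.
\end{Lemma}
\begin{proof}
Take elements $v_n$ of the subgroup whose $k$th components tend to infinity. Let $\psi_l$ be bounded functions on the $X_l$, with $\int\psi_k=0$. By mixing, the translates of $\bigotimes_{l\in I}\psi_l$ by $v_n$ tend weakly to zero for the product measure, hence in $L^2(\nu)$. Invariance gives $\int\bigotimes_l\psi_l\,\mathrm{d}\nu=0$.
\end{proof}

\begin{Lemma}[Drift]\label{lem:drift}
Let $\nu$ be an ergodic joining, and $E$ a compact set of generic points of measure at least $0.99$. Suppose that $y_n$ and $y_ng_n$ lie in $E^*$, where $g_n\in G^I\setminus U^I$ tends to $1$. Then $\nu$ is invariant under an unbounded subgroup of $U^I$.
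\end{Lemma}
\begin{proof}
We have
\begin{equation}\label{eq:conj}
u(-s)\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}u(s)=\begin{pmatrix}\alpha-\gamma s&\beta+(\alpha-\delta)s-\gamma s^2\\ \gamma&\delta+\gamma s\end{pmatrix}.
\end{equation}
Lift the components of $g_n$ to $\SL_2(\KI)$ close to $1$, and let $P_n(s)$ be the vector of upper right entries in \eqref{eq:conj}. It is not constant. Fix $\Lambda\geq1$, and let $S_n$ be the least power of $q$ such that $\|P_n\|$ reaches $\Lambda$ on $\{|s|\leq S_n\}$. Then $S_n\to\infty$, and $\|P_n\|\leq q^2\Lambda$ on this ball. In particular $\gamma s\to0$ uniformly there.

Since $q\geq3$ and $\deg P_n\leq2$, we have $\|P_n\|\geq\Lambda$ on at least a third of the ball. We can therefore pick such an $s$ with both $y_nu(s)$ and $y_ng_nu(s)$ in $E$. In the limit we obtain $y,yv\in E$, where $v\in U^I$ has size at least $\Lambda$. Both points are generic and $v$ commutes with $U$, so $v$ preserves $\nu$.
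\end{proof}

\begin{Proposition}\label{prop:pairwise}
A joining whose coordinates are pairwise independent is the product measure.
\end{Proposition}
\begin{proof}
We may assume that the joining $\nu$ is ergodic, that $m\geq3$ and, by induction, that its proper marginals are products. Let $E$ be as in Lemma \ref{lem:drift}, and disintegrate $\nu$ over the first $m-2$ coordinates. Some conditional measure charges $E^*$ and has Haar marginal on $X_{m-1}$. As $U$-orbits in $X_{m-1}$ are null, its fibre contains arbitrarily close points of $E^*$ whose $(m-1)$th coordinates lie on different $U$-orbits. Lemmas \ref{lem:drift} and \ref{lem:mixing}, with $I=\{m-1,m\}$, finish the proof.
\end{proof}

For two factors, there are further joinings, carried by the sets
\[
O(\Gamma^\sharp):=\{(\Gamma g_1,\Gamma g_2)\mid g_1g_2^{-1}\in\Gamma^\sharp\},\qquad\Gamma^\sharp\subset\PGL_2(K).
\]

\begin{Proposition}\label{prop:two}
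Let $\mu$ be a $d$-invariant joining on $X_1\times X_2$ for which every $O(\Gamma^\sharp)$ is null. Then $\mu$ is the product measure.
\end{Proposition}
\begin{proof}
Suppose not. After removing the product component and normalizing, we may assume that almost no ergodic component $\nu$ of $\mu$ is the product. The element $d$ acts on the probability space $\mathfrak{E}$ of components and preserves its measure.

\smallskip\noindent\emph{Finiteness of the fibres.}
By Lemma \ref{lem:mixing}, the group of those $s$ for which $(1,u(s))$ preserves $\nu$ is bounded. Translation of $\nu$ by $d$ multiplies its diameter by $q^2$. By Poincar\'e recurrence, it is therefore trivial for almost all $\nu$. Two generic points of $\nu$ then never differ by a non-trivial element of $1\times U$. By Lemma \ref{lem:drift}, the set $E^*$ thus meets each fibre over $X_1$ in a discrete set.

So the conditional measures of $\nu$ on these fibres have atoms. By ergodicity, they are uniform on sets of some finite cardinality $N$. As $N$ is $d$-invariant, we may assume it constant on $\mathfrak{E}$. We obtain a measurable map $\Phi$ from $Y=\mathfrak{E}\times X_1$ to the $N$-element subsets of $X_2$, which commutes almost everywhere with $U$ and with $d$. Here $d$ acts on both factors of $Y$, and all other matrices below act on $X_1$ only.

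\smallskip\noindent\emph{Invariance under $u^-$.}
Fix $r\in\KI^\times$ and $\epsilon>0$. By Lusin's theorem, $\Phi$ is continuous on a compact set $Y_0$ of measure at least $1-\epsilon$. Its values there lie in a compact set $C$. Let $\delta_0$ be given by Lemma \ref{lem:cover} for $C$ and $\Gamma^\sharp=\Gamma$, and choose $\delta$ with $2q(\delta/\delta_0)^{1/2}<1/(2N)$. By uniform continuity, there is $\eta\in q^{\mathbb{Z}}$, $\eta<1$, with the following property. If $y,y\ell\in Y_0$ and $\omega(\ell)\leq\eta$, then for each $x\in\Phi(y)$ the set $\Phi(y\ell)\ell^{-1}$ contains a point $xg$ with $\omega(g)\leq\delta$.

For $y$ in a set of measure at least $1-22\epsilon$, there are infinitely many $n$ for which
\[
y_n:=yd^n\quad\text{and}\quad y_n':=yu^-(r)d^n=y_nu^-(r_n),\qquad r_n:=\pi^{2n}r,
\]
both lie in $Y_0^*$. Take such a $y$, outside the null sets where equivariance fails, and such a large $n$. On the ball $B_n=\{|s|\leq\eta/|r_n|\}$, the map $s\mapsto s'=s/(1-r_ns)$ is a bijective isometry, and
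\[
u^-(r_n)u(s')=u(s)\ell_s,\qquad\ell_s=\mat{1-r_ns}{0}{r_n}{(1-r_ns)^{-1}},\qquad\omega(\ell_s)\leq\eta.
\]
For at least eight tenths of the $s\in B_n$, both $y_nu(s)$ and $y'_nu(s')=y_nu(s)\ell_s$ lie in $Y_0$.

Fix $x\in\Phi(y)$. By pigeonhole, there is $x'\in\Phi(yu^-(r))u^-(-r)$ such that, for a proportion at least $1/(2N)$ of the $s\in B_n$, we have $xd^nu(s)\in C$ and $x'd^nu(s)\in xd^nu(s)\{\omega\leq\delta\}$. The first alternative of Lemma \ref{lem:cover} must therefore hold. That is, $x'd^n=xd^ng$ with $\omega(u(-s)gu(s))\leq\delta_0$ on all of $B_n$.

Normalize $g$ to have determinant of absolute value $1$. By \eqref{eq:conj}, its upper right entry is $O(1)$, the difference of its diagonal entries is $O(q^{-2n})$, and its lower left entry is $O(q^{-4n})$. Hence $\omega(d^ngd^{-n})=O(q^{-2n})$. Since $x'=xd^ngd^{-n}$ ranges over a finite set, letting $n\to\infty$ gives $x\in\Phi(yu^-(r))u^-(-r)$. As $\epsilon$ is arbitrary, $\Phi$ commutes with $u^-(r)$ almost everywhere.

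\smallskip\noindent\emph{Conclusion.}
Letting $r$ run over a countable dense set, we find that almost every $\nu$ is $G$-invariant. As $G$ is transitive on $X_1$, such a $\nu$ is carried by $G$-orbits with finite fibres over $X_1$. If $(\Gamma g_1,\Gamma g_2)$ lies on one of them, then $g_2g_1^{-1}$ conjugates a subgroup of finite index of $\Gamma$ into $\Gamma$. It thus sends $0$, $1$ and $\infty$ to fixed points of non-trivial unipotent elements of $\Gamma$, which lie in $\mathbb{P}^1(K)$. So $g_2g_1^{-1}\in\PGL_2(K)$. Hence $\mu$ is carried by the countably many sets $O(\Gamma^\sharp)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zoom}}
Let $B$ be the set of real points of a small closed disc around $\xi$, on which the $f_k$ are injective and $|f_k'/f_k'(\xi)-1|<1$. For $x\in B$, put
\[
g_{k,n}(x):=\mat{f_k'(x)}{f_k(x)}01 d^n.
\]
Then $\Gamma g_{k,n}(x)$ lies in the $G$-orbit $X_k$ containing $\Gamma h_k$. Let $\mu_n$ be the image of the normalized Haar measure of $B$ under $x\mapsto(\Gamma g_{k,n}(x))_k$.

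The marginals of $\mu_n$ converge to the Haar measures. Indeed, cut $B$ into small balls, on each of which $f_k$ is a similarity and $f_k'$ is nearly constant. Thicken their images by a small group of lower triangular matrices, which $d^n$ does not expand, and apply mixing. The Ces\`aro averages of the $\mu_n$ therefore have a limit point $\mu$ which is a $d$-invariant probability measure. By Taylor's formula,
\[
g_{k,n}(x+\pi^{2n}s)=g_{k,n}(x)u(s)\bigl(1+O(q^{-2n})\bigr)
\]
for fixed $s$. So $\mu$ is a joining.

Consider two coordinates, say the first two, a double coset $\Gamma^\sharp$ and a compact open set $C\subset X$. The entries of $g_{1,n}^{-1}\gamma g_{2,n}$ lie in a fixed finite-dimensional subspace of the Tate algebra of the disc. Weierstrass degrees are bounded on such a subspace, so Lemma \ref{lem:cover} applies with $D$ independent of $n$.

Suppose that its first alternative held for infinitely many $n$, with elements $\gamma_n$. Evaluating at $0\in\mathbb{P}^1$, we would get $\gamma_nf_2\to f_1$ on $B$. Then $\gamma_n$ would converge in $H$, hence be eventually constant, and $f_1$ would be related to $f_2$. So the second alternative holds for large $n$. Letting $n\to\infty$, then $\delta\to0$, and then enlarging $C$, we find that $O(\Gamma^\sharp)$ is null for this marginal of $\mu$.

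By Propositions \ref{prop:two} and \ref{prop:pairwise}, $\mu$ is the product measure, which has full support. As $B$ can be taken arbitrarily small, there are $\xi_s\to\xi$, $n_s\to\infty$ and $\gamma_{k,s}\in\Gamma$ with $\gamma_{k,s}g_{k,n_s}(\xi_s)\to h_k$ in $H$. Set $\varepsilon_s=\pi^{2n_s}$. The theorem follows from the relation
\[
f_k(\xi_s+\varepsilon_s\tau)=g_{k,n_s}(\xi_s)\bigl(\tau+O(\varepsilon_s)\bigr),
\]
which is uniform for bounded $\tau$. \qed

\section{Systems}
We now set up the framework of the induction, together with the two operations which lower the number of unknowns.

\subsection{Definitions}
Let $V$ be an irreducible variety over $\CI$. For a family $S$ of rational functions, $\rho(S)=\rho_V(S)$ denotes its transcendence degree over $\CI$. We write $\rho(S/S_0)=\rho(S,S_0)-\rho(S_0)$. A finite family $\cS$ is \emph{separable} if, for every subfamily $S$, the differentials $\mathrm{d}S$ span a space of dimension $\rho(S)$. For the coordinates of a subvariety of $\bA^{2n}$, this is the notion of the introduction.

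\begin{Definition}[Systems]\label{def:system}
A \emph{system} consists of $V$ and of rational functions $(z_l,w_l)_{l\in L}$, with $L$ finite, satisfying the conditions below. We write $x_I=(z_l,w_l)_{l\in I}$ and $w_I=(w_l)_{l\in I}$.
\begin{enumerate}[label=$(\alph*)$]
\item\label{B} $\rho(x_I)\geq|I|$ for all $I\subset L$.
\item\label{F} The $z_l$ are non-constant and pairwise unrelated, and the $w_l$ are non-zero.
\item\label{S} The family $x_L$ is separable.
\end{enumerate}
A \emph{transverse solution} is a smooth point of $V$ at which these functions are regular, $z_l\in\Omega$ and $w_l=j(z_l)$ for all $l$, and the forms $\mathrm{d}w_l-j'(z_l)\mathrm{d}z_l$ are linearly independent.
\end{Definition}

Let $\cS\supset x_L$ be a separable family. Let $S\subset\cS$ be algebraically independent, and let $f\in\cS$ satisfy an irreducible relation $P(S,f)=0$. Then $\partial P/\partial f\neq0$. Otherwise, the independence of $\mathrm{d}S$ would force all partial derivatives of $P$ to vanish, and $P$ would be a $p$th power.

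After shrinking, we may thus assume that $V$ is \emph{prepared}. By this we mean that $V$ is smooth and affine, that the functions in $\cS$ are regular, that the $w_l$ and all these $\partial P/\partial f$ vanish nowhere, and that each such $\mathrm{d}S$ is independent at every point. This has three consequences.
\begin{enumerate}[label=$-$]
\item Locally, $f$ is an analytic function of $S$, whose germ depends only on the values of $S$ and $f$ at the point.
\item On every subvariety, $f$ remains algebraic over $S$.
\item The components of the fibres of $S$ are smooth, and $\cS$ is separable on them, with rank function $\rho(\,\cdot\,/S)$.
\end{enumerate}

\begin{Reduction}[to the case $\dim V=|L|$]\label{red:dim}
Suppose that $V$ is prepared and $\dim V>|L|\geq1$. Choose a point at which $z_l\neq\gamma z_m$ for all $l\neq m$ and $\gamma\in\PGL_2(K)$. Choose a hypersurface which is smooth there, with general tangent space. On its component through this point, $\mathrm{d}S$ has rank at least $\min(\rho(S),\dim V-1)$, and this number also bounds the transcendence degree of $S$. So the component is again a system. Its transverse solutions are transverse solutions of $V$.
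\end{Reduction}

\subsection{Towers}
The first operation solves those equations which merely define $w_k$ in terms of earlier quantities. Let $V$ be a system, prepared for $\cS$, and let $t\in\cS$ be non-constant.

\begin{Definition}[Towers]
A \emph{tower over $t$} is an ordered subset $N\subset L$ such that $(t,w_N)$ is algebraically independent and, for $k\in N$, $z_k$ is algebraic over $t$ and the $w_{k'}$ with $k'<k$. We put
\[
M_N:=\{x\in V\mid z_k(x)\in\Omega\text{ and }w_k(x)=j(z_k(x))\text{ for all }k\in N\},
\]
and we let $\cS_N$ be the family of functions in $\cS$ which are algebraic over $(t,w_N)$.
\end{Definition}

Let $x\in M_N$, and complete $(t,w_N)$ to \'etale coordinates $(t,w_N,y)$ at $x$. The equations of $M_N$ can be solved one after the other. They exhibit a neighbourhood of $x$ in $M_N$ as the product of a closed disc with coordinate $t$ and a polydisc with coordinates $y$. On it, each $f\in\cS_N$ is a function $f(t)$ of $t$ alone.

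\begin{Lemma}\label{lem:tower}
In this situation, the following hold.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{T1} Every neighbourhood of $x$ in $M_N$ is Zariski dense in $V$.
\item\label{T2} If $f\in\cS_N$ is non-constant on $V$, then $f'(t)$ is not identically zero.
\item\label{T3} For all but countably many $t_1$ near $t(x)$, no two $z_l$ are related on the component of the fibre of $(t,w_N)$ which contains the slice $\{t=t_1\}$ of this neighbourhood.
\item\label{T4} Suppose that $z_l\in\cS_N$, $w_l\notin\cS_N$ and $z_l(x)\in\Omega$. Then $N\cup\{l\}$ is a tower. For all but finitely many $t_1$ near $t(x)$, the set $M_{N\cup\{l\}}$ has a point at which each $f\in\cS_N$ takes the value $f(t_1)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We prove \ref{T1} and \ref{T2} by induction on $|N|$. For $N=\emptyset$, the first is clear and the second follows from separability. In general, the inductive hypothesis shows that the $z_k(t)$, $k\in N$, are pairwise unrelated and have non-zero derivatives. By Corollary \ref{cor:AS}, the functions $t$, $w_k(t)$ and $j'(z_k(t))$ are algebraically independent. So the image of our neighbourhood under $(t,w_N,y)$ is Zariski dense, which gives \ref{T1}.

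For \ref{T2}, write $\mathrm{d}f=\alpha\,\mathrm{d}t+\sum\beta_k\,\mathrm{d}w_k$ on $V$. The coefficients are algebraic over $(t,w_N)$, and by separability they are not all zero. Then
\[
f'(t)=\alpha+\sum_{k\in N}\beta_k\,j'(z_k)\,z_k'(t).
\]
If all $\beta_k$ vanish, we conclude by \ref{T1}. Otherwise, let $k$ be the last index with $\beta_k\neq0$. By the same formula, each $z'_m(t)$ is algebraic over $t$, $w_N$ and the $j'(z_{m'})$ with $m'<m$. Thus $f'(t)$ is a polynomial of degree one in $j'(z_k)$, over a field on which $j'(z_k)$ is transcendental. It is therefore non-zero.

By \ref{T1}, a non-zero regular function on $V$ vanishes identically on only finitely many slices. This gives \ref{T3}, since $\PGL_2(K)$ is countable.

For \ref{T4}, the closure of the image of $V$ under $(\cS_N,w_l)$ has the form $V_1\times\bA^1$ and dimension $|N|+2$. It contains the arc $t\mapsto(\cS_N(t),j(z_l(t)))$. By \ref{T1} and Corollary \ref{cor:AS}, this arc is Zariski dense in it. The image of $V$ contains a dense open subset, hence all but finitely many points of the arc.
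\end{proof}

\subsection{Restriction to a modular curve}
The second operation replaces several of the $w_k$ by a single parameter.

\begin{Lemma}\label{lem:restrict}
Let $W$ be a system, prepared for $\cS$. Let $w_R\subset\cS$ be a non-empty algebraically independent family. After shrinking $W$, there is an integer $D$ with the following property. Let $(a,b)$ be $D$-general with entries in $K$, and let $\mathcal{C}=J_{a,b}(\Omega)$. Then $w_R^{-1}(\mathcal{C})$ is non-empty, and each of its components $W'$ dominates $\mathcal{C}$. On $W'$, no two $z_l$ are related, and $\cS$ is separable with rank function
\begin{equation}\label{eq:rank}
\rho_{W'}(S)=\min\bigl(\rho_W(S),\ \rho_W(S/w_R)+1\bigr).
\end{equation}
\end{Lemma}
\begin{proof}
Shrink $W$ so that coordinates $(w_R,y)$ make it finite \'etale over the complement of a hypersurface $\{\Delta=0\}$ in affine space. For $v\in\bA^R$, consider the tangent vectors whose image under $\mathrm{d}w_R$ is a multiple of $v$. For generic $v$, the rank of $\mathrm{d}S$ on this subspace is the right-hand side of \eqref{eq:rank}. This is witnessed by a non-zero minor $\varphi_S\in\mathcal{O}(W)[v]$.

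Let $F$ be the finite-dimensional space spanned by these minors and by $1$, the $z_l$ and the $z_lz_m$. The norm of a non-zero element of $F$, multiplied by a fixed power of $\Delta$, is a non-zero polynomial in $(w_R,y,v)$ of bounded degree. Let $D$ bound these degrees and that of $\Delta$.

If $(a,b)$ is $D$-general, none of these polynomials vanishes identically on $(J_{a,b}(\tau),y,J'_{a,b}(\tau))$. Each $W'$ surjects onto the part of $\mathcal{C}\times\bA^{\dim W-|R|}$ where $\Delta\neq0$, which is non-empty. So no relation between two $z_l$ holds on $W'$, and the rank of $\mathrm{d}S$ on $W'$ is at least the right-hand side of \eqref{eq:rank}. As $W$ is prepared, that number also bounds $\rho_{W'}(S)$ from above.
\end{proof}

\section{Proof of the main theorems}
Theorem A is proved by a direct construction. Theorem B follows from the next statement, applied to the non-empty Zariski open subsets of $V$.

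\begin{Theorem}\label{thm:main}
Assume that $q$ is odd. Every system has a transverse solution.
\end{Theorem}

\subsection{Proof of Theorem A}\label{subsec:A}
Let $F=\KI^{1/p}$, $\alpha=T^{1/p}$ and $c=j(\alpha)\in F$. By \ref{J1}, $j$ maps a small closed disc $D_\alpha\subset\Omega$ around $\alpha$ isomorphically onto a disc $D_c$ around $c$. The orbit of $\alpha$ is countable, so we can pick $\beta\in F\cap\Omega$ with $j(\beta)\neq c$. After shrinking $D_\alpha$, there is a closed disc $D_\beta\subset\Omega$ around $\beta$ with $j(D_\beta)\cap D_c=\emptyset$. For $\varepsilon\in K^\times$ small, consider the surface
\[
V:\qquad(z_1-\beta)(w_1-c)=\varepsilon,\qquad z_2=z_1^p.
\]
It is irreducible, with parameters $z_1$ and $w_2$, and it is broad and free. We claim that every $z\in\Omega$ with $(z-\beta)(j(z)-c)=\varepsilon$ lies in $F$. Then $z^p$ is real, and $V\cap\mathcal{G}_2=\emptyset$.

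If $z\in D_\beta$, then $z$ is a fixed point of $\tau\mapsto\beta+\varepsilon/(j(\tau)-c)$. For $\varepsilon$ small, this map sends $D_\beta$ into a smaller disc, so it is a contraction. By \ref{J2}, it preserves the complete subset $D_\beta\cap F$. Its unique fixed point thus lies in $F$.

If $z\notin D_\beta$, then $j(z)\in D_c$ for $\varepsilon$ small. So $z\in\gamma D_\alpha$ for some $\gamma\in\GL_2(A)$. The set $\gamma D_\alpha$ is disjoint from $D_\beta$, since their images under $j$ are disjoint. Hence $1/(\gamma\tau-\beta)$ is bounded on $D_\alpha$ independently of $\gamma$. For $\varepsilon$ small, again independently of $\gamma$, the map
\[
\tau\longmapsto(j|_{D_\alpha})^{-1}\Bigl(c+\frac{\varepsilon}{\gamma\tau-\beta}\Bigr)
\]
is a contraction of $D_\alpha$ which preserves $D_\alpha\cap F$. Its fixed point $\gamma^{-1}z$ lies in $F$, and so does $z$. \qed

\subsection{Passing to the boundary}
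We prove Theorem \ref{thm:main} by induction on $|L|$, the case $L=\emptyset$ being trivial. By Reduction \ref{red:dim}, we may assume that $V$ is prepared and $\dim V=|L|$. We first select the coordinate which is sent to the boundary.

\begin{Lemma}\label{lem:choice}
There is $i\in L$ such that $\rho(z_i,x_I)\geq|I|+1$ for all $I\subset L\setminus\{i\}$.
\end{Lemma}
\begin{proof}
Let $I_0$ be minimal among the non-empty sets with $\rho(x_{I_0})=|I_0|$; the set $L$ is one of them. Let $i\in I_0$, and suppose that $i\notin I$ and $\rho(z_i,x_I)\leq|I|$. Submodularity gives
\[
\rho(x_{I\cup I_0})+\rho(z_i,x_{I\cap I_0})\leq|I|+|I_0|,
\]
whence $\rho(z_i,x_{I\cap I_0})\leq|I\cap I_0|$. By minimality, $I\cap I_0$ is empty. Then $z_i$ is constant, a contradiction.
\end{proof}

Let $N$ be a tower over $t=z_i$, of maximal size among those for which $M_N$ has a point $x$ with $t(x)$ real. The empty tower has such a point, and necessarily $i\notin N$. Put
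\[
R:=\{k\in L\setminus N\mid z_k\in\cS_N\},\qquad L':=L\setminus(N\cup R).
\]
Then $i\in R$. For $k\in R$, write $z_k=f_k(t)$ on $M_N$ near $x$.

The $f_k$ are real at real points. This is clear for $k=i$. For $k\neq i$, Lemma \ref{lem:choice} gives $w_k\notin\cS_N$, so a non-real value would let us enlarge $N$ by Lemma \ref{lem:tower}\ref{T4}. By the same lemma, the $f_k$ are pairwise unrelated. We can also choose a real $\xi$ near $t(x)$, with all $f'_k(\xi)\neq0$, to which Lemma \ref{lem:tower}\ref{T3} applies.

Let $W$ be the corresponding component of the fibre of $(t,w_N)$. The functions in $\cS_N$ are constant on it. Thus $W\subset M_N$, and $z_k=f_k(t)$ holds on $M_N$ near \emph{every} point of $W$. We have $\dim W=|R|+|L'|-1$. For $I\subset L'$, Lemma \ref{lem:choice} and Definition \ref{def:system}\ref{B} give
\begin{equation}\label{eq:W}
\rho_W(x_I)\geq|I|,\qquad\rho_W(w_R,x_I)\geq|R|+|I|-1.
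\end{equation}
By definition of $R$, the $z_l$ with $l\in L'$ are non-constant on $W$. So $W$ is a system indexed by $L'$. On it, the family $(w_R,x_{L'})$ is separable, and the $w_k$ vanish nowhere.

\begin{Proposition}\label{prop:limit}
There are $a_k\in f_k'(\xi)\KI^{\times2}$ and $b_k\in\KI$, for $k\in R$, such that the equations
\begin{equation}\label{eq:limit}
w_k=j(a_k\tau+b_k)\quad(k\in R),\qquad w_l=j(z_l)\quad(l\in L')
\end{equation}
have a non-degenerate solution on $W\times\Omega$.
\end{Proposition}

This is proved in the next subsection, using the inductive hypothesis. Let us see how it completes the induction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Locally, the equations $z_i=\xi$ and $w_k=j(z_k)$, $k\in N$, cut out $W$ transversally in $V$. Adding them to \eqref{eq:limit}, we get equations on $V\times\Omega$ with a non-degenerate solution. Apply Theorem \ref{thm:zoom} with $h_k\tau=a_k\tau+b_k$. By the invariance of $j$, near that solution our equations are the uniform limit of
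\[
z_i=\xi_s+\varepsilon_s\tau,\qquad w_k=j\bigl(f_k(\xi_s+\varepsilon_s\tau)\bigr)\quad(k\in R),\qquad w_l=j(z_l)\quad(l\in N\cup L').
\]
For large $s$, these have a non-degenerate solution $(x_s,\tau_s)$ nearby. Since $x_s\in M_N$, we have $z_k(x_s)=f_k(\xi_s+\varepsilon_s\tau_s)\in\Omega$ for $k\in R$. So $x_s$ solves the system.

A tangent vector $v$ at $x_s$ killed by all the forms $\mathrm{d}w_l-j'(z_l)\mathrm{d}z_l$ is tangent to $M_N$. The vector $(v,\mathrm{d}z_i(v)/\varepsilon_s)$ is then in the kernel of the Jacobian of the displayed equations. Hence $v=0$, and $x_s$ is transverse.
\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}
We prepare $W$ for the family $\cS=(w_R,x_{L'})$. By \eqref{eq:W}, $\rho_W(w_R)$ is either $|R|$ or $|R|-1$.

\subsubsection*{The independent case}
Suppose that $\rho_W(w_R)=|R|$. Choose $a_k\in K^\times$ in the required classes. By Lemma \ref{lem:general}, there is $b\in K^R$ to which Lemma \ref{lem:restrict} applies. Let $W'$ be a component of $w_R^{-1}(\mathcal{C})$, with the fibres over the singular points of $\mathcal{C}$ removed. By \eqref{eq:rank} and \eqref{eq:W}, it is a system indexed by $L'$, of dimension $|L'|$. By induction, it has a transverse solution $x$.

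Write $w_R(x)=J_{a,b}(\tau)$. We have $J'_{a,b}(\tau)\neq0$ by \ref{J1}, and the map $w_R$ is smooth. So near $(x,\tau)$, the first group of equations in \eqref{eq:limit} cuts out transversally a copy of a neighbourhood of $x$ in $W'$. Hence $(x,\tau)$ is non-degenerate.

\subsubsection*{The dependent case}
Suppose that $\rho_W(w_R)=|R|-1$. If $R=\{i\}$, then $w_i$ is a non-zero constant on $W$. It suffices to take a transverse solution of $W$ and any $\tau$ with $j(f_i'(\xi)\tau)=w_i$.

Assume from now on that $|R|\geq2$. Relabel so that $1,2\in R$ and $w_{R'}$ is algebraically independent, where $R'=R\setminus\{1\}$. Let $P(w_R)=0$ be the irreducible relation. Then $\partial P/\partial w_1$ vanishes nowhere on $W$.

\smallskip\noindent\emph{Solving the equations indexed by $R$.}
Shrink $W$ and choose $D$ as in Lemma \ref{lem:restrict} for $w_{R'}$. Let $Q$ be a polynomial, not divisible by $P$, such that $w_R(W)$ contains $\{P=0,\,Q\neq0\}$. By Lemmas \ref{lem:general} and \ref{lem:zero}, there is $(a,b)$ with entries in $K$ such that
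\begin{enumerate}[label=$-$]
\item the $a_k$ lie in the required classes, and $(a_k,b_k)_{k\in R'}$ is $D$-general;
\item $P\circ J_{a,b}$ has an isolated zero $\tau_0$, with $J_{a,b}(\tau_0)=w_R(x_0)$ for some $x_0\in W$.
\end{enumerate}
We now fix $(a_k,b_k)_{k\in R'}$, and denote by $J:\Omega\to\mathcal{C}\subset\bA^{R'}$ the corresponding map. Near $(x_0,\tau_0)$, the solutions of $w_{R'}=J(\tau)$ form the product of a closed disc with coordinate $\tau$ and a polydisc. This product maps onto a Zariski dense subset of a component $W'$ of $w_{R'}^{-1}(\mathcal{C})$.

Put $t=w_2$. By \eqref{eq:rank} and \eqref{eq:W}, $W'$ is a system indexed by $L'$, the functions $w_R$ are algebraic over $t$ on it, and
\begin{equation}\label{eq:Wprime}
\dim W'=|L'|+1,\qquad\rho_{W'}(t,x_I)=1+\rho_W(x_I/w_{R'})\geq|I|+1\quad(I\subset L').
\end{equation}
We prepare $W'$ and remove the fibres over the singular points of $\mathcal{C}$. Only finitely many values of $\tau$ in our disc are lost.

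Suppose that $x\in W$ satisfies $w_{R'}(x)=J(\tau)$ and $w_1(x)=j(\alpha\tau+\beta)$, with $\alpha\in f_1'(\xi)\KI^{\times2}$ and $\beta\in\KI$. There is then a unique analytic germ $\psi$ at $\tau$, with value $\alpha\tau+\beta$, such that $P(j\circ\psi,J)=0$. We call $x$ \emph{admissible} if $x\in W'$ and if such $\tau$, $\alpha$, $\beta$ exist with $\psi'(\tau)\neq\alpha$. For $x\in W'$, this depends only on $w_R(x)$.

Admissible points exist. Indeed, for the germ $\psi$ attached to $x_0$, the function $\psi(\tau)-a_1\tau-b_1$ has an isolated zero at $\tau_0$. So $\psi(\tau)=\alpha\tau+\beta$ has a solution near $\tau_0$ for all real $(\alpha,\beta)$ near $(a_1,b_1)$. Fix such an $\alpha$ with $\psi'\not\equiv\alpha$. Distinct $\beta$ give distinct solutions, so we can avoid the zeros of $\psi'-\alpha$ and the finitely many lost values.

\smallskip\noindent\emph{Keeping the other coordinates in $\Omega$.}
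Let $N'\subset L'$ be a tower over $t$ on $W'$, of maximal size among those for which $M_{N'}$ has an admissible point $x$. Near $x$, we may use $\tau$ in place of $t=j(a_2\tau+b_2)$ as a parameter. The equation $\psi(\tau)=\alpha\tau+\beta$ defines an analytic function $\tau(\alpha,\beta)$, and
\begin{equation}\label{eq:partials}
\frac{\partial\tau}{\partial\beta}=\frac1{\psi'(\tau)-\alpha}\neq0,\qquad\frac{\partial\tau}{\partial\alpha}=\tau\,\frac{\partial\tau}{\partial\beta}.
\end{equation}
For real $(\alpha,\beta)$, the nearby points of $M_{N'}$ with parameter $\tau(\alpha,\beta)$ are admissible. In particular, every neighbourhood of $x$ contains uncountably many admissible slices.

We claim that no $z_l$ with $l\in L'\setminus N'$ lies in $\cS_{N'}$. Suppose that one does, and write $z_l=\Psi(\tau)$ on $M_{N'}$. By Lemma \ref{lem:tower}\ref{T2}, we may move $x$ so that $\Psi'\neq0$ there. If $\Psi(\tau(\alpha,\beta))$ were real for all nearby real $(\alpha,\beta)$, both its partial derivatives would be real. By \eqref{eq:partials}, so would be their quotient $\tau\in\Omega$, which is absurd. We may thus move $x$ again so that $z_l(x)\in\Omega$. By \eqref{eq:Wprime}, $w_l\notin\cS_{N'}$. Since $w_R\subset\cS_{N'}$, Lemma \ref{lem:tower}\ref{T4} provides an admissible point of $M_{N'\cup\{l\}}$. This contradicts maximality and proves the claim.

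\smallskip\noindent\emph{Conclusion.}
Choose an admissible slice to which Lemma \ref{lem:tower}\ref{T3} applies. Let $W''$ be the component of the fibre of $(t,w_{N'})$ containing it. All points of $W''$ are admissible and lie in $M_{N'}$. By the claim and \eqref{eq:Wprime}, $W''$ is a system indexed by $L'\setminus N'$, of dimension $|L'\setminus N'|$. By induction, it has a transverse solution $x$. Together with the corresponding $\tau$, it solves \eqref{eq:limit}, with $(a_1,b_1)$ replaced by $(\alpha,\beta)$.

Let $(v,\dot\tau)$ be in the kernel of the Jacobian. The equations indexed by $R'$ show that $v$ is tangent to $W'$, and that $\mathrm{d}t(v)$ is a multiple of $\dot\tau$. The equation indexed by $1$ then reads $(\psi'(\tau)-\alpha)\dot\tau=0$. So $\dot\tau=0$ and $\mathrm{d}t(v)=0$. The equations indexed by $N'$ now show that $v$ is tangent to $W''$, and the remaining ones give $v=0$. \qed

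\medskip
With Proposition \ref{prop:limit} established, the induction is complete, and Theorem B follows.

\begin{thebibliography}{99}\small
\bibitem{aslanyan} V.~Aslanyan, \emph{Modular Existential Closedness}, arXiv:2610.35409.
\bibitem{ak} V.~Aslanyan, J.~Kirby, \emph{Blurrings of the $j$-function}, arXiv:2005.10167.
\bibitem{bns1} G.~Binyamini, D.~Novikov, F.~M.~Saettone, \emph{The Pila--Zannier strategy for Drinfeld modules and Drinfeld modular curves}, arXiv:2607.19952.
\bibitem{bns2} G.~Binyamini, D.~Novikov, F.~M.~Saettone, \emph{Ax--Schanuel for the Drinfeld $j$-function}, arXiv:2609.37595.
\bibitem{dm} S.~G.~Dani, G.~A.~Margulis, \emph{Limit distributions of orbits of unipotent flows and values of quadratic forms}, Adv. Soviet Math. 16 (1993).
\bibitem{em} M.~Einsiedler, A.~Mohammadi, \emph{A joining classification and a special case of Raghunathan's conjecture in positive characteristic}, arXiv:1010.5490.
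\bibitem{eh} S.~Eterovi\'c, S.~Herrero, \emph{Solutions of equations involving the modular $j$ function}, arXiv:1907.09858.
\bibitem{gallinaro} F.~Gallinaro, \emph{Solving systems of equations of raising-to-powers type}, arXiv:2103.15675.
\bibitem{gekeler1} E.-U.~Gekeler, \emph{Drinfeld modular curves}, Lecture Notes in Math. 1231, Springer, 1986.
\bibitem{gekeler2} E.-U.~Gekeler, \emph{On the coefficients of Drinfeld modular forms}, Invent. Math. 93 (1988).
\bibitem{hm} R.~Howe, C.~Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. 32 (1979).
\bibitem{ratner1} M.~Ratner, \emph{Rigidity of horocycle flows}, Ann. of Math. 115 (1982).
\bibitem{ratner2} M.~Ratner, \emph{Horocycle flows, joinings and rigidity of products}, Ann. of Math. 118 (1983).
\bibitem{shah} N.~A.~Shah, \emph{Unipotent flows on products of $SL(2,K)/\Gamma$'s}, arXiv:0708.4151.
\bibitem{zilber} B.~Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic 132 (2005).
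\end{thebibliography}

\end{document}
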